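\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{A short derivation of the third-order term\\ for symmetric and for singular channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altu\u{g} and Wagner proved that the third-order term in the normal approximation for a symmetric discrete memoryless channel is $\ln\sqrt{n}$ if the channel is nonsingular, and bounded if it is singular. A short, self-contained proof of this theorem is given. In the singular case, a counting argument bounds the error probability of every code from below by the distribution function of a sum of $n+1$ independent random variables, one of which is exponential. The converse then follows from one application of the Berry--Esseen theorem. A separate argument, based on two product output distributions, treats singular channels without assuming symmetry or constant composition.
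\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $M^\ast(n,\epsilon)$ be the size of the largest code of blocklength $n$ and average error probability at most $\epsilon$ for a discrete memoryless channel $W$. If the channel has capacity $C(W)$ and positive $\epsilon$-dispersion $V_\epsilon(W)$, the normal approximation \cite{strassen62}, \cite{ppv10} reads, in nats,
\begin{equation}
\ln M^\ast(n,\epsilon) = nC(W) + \sqrt{nV_\epsilon(W)}\,\Phi^{-1}(\epsilon) + O(\ln n).
\end{equation}
The remainder, called the third-order term, lies between a constant \cite{ppv10} and $\ln\sqrt{n}+O(1)$ \cite{tt13}.

Altu\u{g} and Wagner \cite[Theorem~1]{aw13} showed that every symmetric channel sits at one end of this range, and that singularity decides which end. Their main step is a converse for singular channels, and they obtain the other cases from \cite{polyanskiy-phd}. The converse starts from a lower bound on the error probability that is a difference of two terms. The first term is a tail probability, which is handled by the Berry--Esseen theorem. The second is an exponentially weighted tail, which is handled by an anti-concentration lemma modeled on \cite[Lemma~47]{ppv10}. The rate is then tuned so that the surplus in the first term outweighs the second. The same lemma is needed in their alternative proof through the minimax converse \cite[Section~IV-A]{aw13}, which extends an argument of Polyanskiy \cite{polyanskiy13}, and in the later version \cite{aw19}.

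In this paper we prove the converse without any anti-concentration estimate. Let $S_n$ be the information density of $n$ channel uses, and let $T$ be an independent exponential random variable with mean one. For a singular and symmetric channel, counting and random coding give, respectively,
\begin{equation}
\Pr[S_n+T\le \ln M^\ast(n,\epsilon)] \;\le\; \epsilon \;\le\; \Pr[S_n-T\le \ln M^\ast(n,\epsilon)].
\label{eq:sandwich}
\end{equation}
We regard $T$ as an $(n+1)$-th summand. The Berry--Esseen theorem then applies to $S_n\pm T$ directly, and since $T$ changes the mean and the variance only by one, the third-order term is bounded. We also prove the remaining cases, so the whole theorem is obtained without quoting any coding theorem. The inequalities in \eqref{eq:sandwich} are known bounds in a different form, and the simplification lies in how they are derived and evaluated. Section~\ref{ssec:earlier} gives the attributions.

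For asymmetric singular channels, \cite[Proposition~2]{aw13} gives the same converse for constant composition codes. For positive dispersion, this restriction was recently removed by Baghali Khanian \emph{et al.} \cite[Theorem~2.11(a)]{bk26}, in the more general setting of classical--quantum channels. Section~\ref{ssec:asym} contains a short proof for classical channels and unrestricted codes. The symmetric case does not depend on it.

\section{Notation, definitions and statement of the results}
\subsection{Notation}
The alphabets $\cX$ and $\cY$ are finite, and outputs that no input can produce are discarded. Boldface is used for sequences of length $n$. Channels, distributions and other weights are extended to sequences by taking products, and to sets of sequences by summing. For an input distribution $P$, put $q_P(y)\eqdef\sum_x P(x)W(y|x)$. The standard normal distribution function and density are $\Phi$ and $\phi$. Constants implied by $O(\cdot)$ depend only on $W$ and $\epsilon$.

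\subsection{Definitions}
A code with $M$ messages is a pair of maps $f:\{1,\dots,M\}\to\cX^n$ and $\varphi:\cY^n\to\{1,\dots,M\}$. With equiprobable messages, it decodes correctly with probability
\begin{equation}
\frac1M\sum_{\by} W\big(\by\,|\,f(\varphi(\by))\big).
\label{eq:pc}
\end{equation}
The term indexed by $\by$, including the factor $1/M$, is the probability that $\by$ is received and decoded correctly. For $\epsilon\in(0,1)$, $M^\ast=M^\ast(n,\epsilon)$ is the largest $M$ for which \eqref{eq:pc} can be at least $1-\epsilon$. Since $1\le M^\ast\le|\cY|^n/(1-\epsilon)$, it suffices to prove the results below for large $n$.

\begin{definition}[{\cite[p.~94]{gallager68}}]
$W$ is \emph{symmetric} if $\cY$ can be split into blocks so that, in the submatrix of $W$ belonging to any one block, the rows are permutations of one another and so are the columns.
\end{definition}

\begin{definition}[\cite{aw13}]
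$W$ is \emph{singular} if there are weights $\delta(y)>0$ with $W(y|x)\in\{0,\delta(y)\}$ for all $x$ and $y$. Otherwise it is \emph{nonsingular}.
\end{definition}

Write $C\eqdef\max_P I(P;W)$ and
\begin{equation}
V(P,W)\eqdef\sum_{x:P(x)>0} P(x)\,\Var_{W(\cdot|x)}\left[\ln\frac{W(Y|x)}{q_P(Y)}\right].
\end{equation}
The $\epsilon$-dispersion $V=V_\epsilon(W)$ is the minimum of $V(P,W)$ over the capacity-achieving $P$ if $\epsilon<1/2$, and the maximum otherwise. We abbreviate
\begin{equation}
N_n\eqdef nC+\sqrt{nV}\,\Phi^{-1}(\epsilon).
\end{equation}

\subsection{Results}
Fix $\epsilon\in(0,1)$. The first two statements are Proposition~1 and Theorem~1 of \cite{aw13}, where the bounded remainders in the theorem are written as $\Theta(1)$.

\begin{proposition}
\label{prop:sym}
If $W$ is singular and symmetric and $V>0$, then $\ln M^\ast(n,\epsilon)\le N_n+O(1)$.
\end{proposition}
\begin{IEEEproof}
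See Section~\ref{ssec:sym}.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
Let $W$ be symmetric.
\begin{itemize}
\item[(i)] If $W$ is nonsingular and $V>0$, then $\ln M^\ast(n,\epsilon)=N_n+\ln\sqrt n+O(1)$.
\item[(ii)] If $W$ is singular and $V>0$, then $\ln M^\ast(n,\epsilon)=N_n+O(1)$.
\item[(iii)] If $V=0$, then $\ln M^\ast(n,\epsilon)=nC+O(1)$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{ssec:thm}.
\end{IEEEproof}

The last statement applies to all codes, and therefore implies \cite[Proposition~2]{aw13}.

\begin{proposition}
\label{prop:asym}
Let $W$ be singular. If $V>0$ or $\epsilon<1/2$, then $\ln M^\ast(n,\epsilon)\le N_n+O(1)$.
\end{proposition}
\begin{IEEEproof}
See Section~\ref{ssec:asym}.
\end{IEEEproof}

\section{Proofs}
Throughout, $T$ is an exponential random variable with mean one, independent of everything else. Thus
\begin{equation}
\min\{1,e^{-u}\}=\Pr[T>u]\qquad\text{for all real }u.
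\label{eq:T}
\end{equation}

We use the Berry--Esseen theorem in the following form (see \cite{vanbeek72} for an absolute constant below one). Let $Z$ have mean $\mu$ and variance $\sigma^2>0$, and let it be a finite sum of independent random variables $\xi$, each satisfying $\E|\xi-\E\xi|^3\le b\,\Var[\xi]$. Then
\begin{equation}
\left|\Pr[Z\le t]-\Phi\left(\frac{t-\mu}{\sigma}\right)\right|\le\frac b\sigma\qquad\text{for all real }t.
\label{eq:BE}
\end{equation}
The moment condition holds if $\xi$ takes values in an interval of length $b$. It also holds for $\xi=\pm T$ if $b\ge3$, because $\Var[T]=1$ and $\E|T-1|^3=12/e-2$.

For a symmetric $W$, let $q$ be the output distribution induced by the uniform input. Define $\imath(x;y)\eqdef\ln[W(y|x)/q(y)]$, and likewise for sequences. Fix $b\ge3$ such that the finite values of the single-letter function $\imath$ lie in an interval of length $b$. The first lemma is standard.

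\begin{lemma}
\label{lem:sym}
If $W$ is symmetric, the law of $\imath(x;Y)$ under $W(\cdot|x)$ is the same for all $x$. It has mean $C$ and variance $V$.
\end{lemma}
\begin{IEEEproof}
By the column condition, $q$ is constant on each block. By the row condition, the list of pairs $(W(y|x),q(y))$, $y\in\cY$, is then the same for all $x$ up to order. This proves the first claim. If $\mu$ is the common mean, then $I(P;W)=\mu-D(q_P\|q)$ for every $P$. Hence $\mu=C$, and every capacity-achieving $P$ has $q_P=q$, so that $V(P,W)$ is the common variance.
\end{IEEEproof}

Let $S_n$ be a sum of $n$ independent random variables with this law. Whichever $\bx$ is sent, $\imath(\bx;\bY)$ is distributed as $S_n$.

\begin{lemma}
\label{lem:invert}
Let $V>0$, and let $(t_n)$ be a real sequence.
\begin{itemize}
\item[(i)] If $\Pr[S_n+T\le t_n]\le\epsilon+O(n^{-1/2})$, then $t_n\le N_n+O(1)$.
\item[(ii)] If $\Pr[S_n-T\le t_n]\ge\epsilon-O(n^{-1/2})$, then $t_n\ge N_n-O(1)$.
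\end{itemize}
\end{lemma}
\begin{IEEEproof}
$S_n\pm T$ is a sum of $n+1$ independent random variables, with mean $nC\pm1$ and variance $nV+1$. In case (i), \eqref{eq:BE} gives, for large $n$,
\begin{equation}
t_n\le nC+1+\sqrt{nV+1}\;\Phi^{-1}\big(\epsilon+O(n^{-1/2})\big).
\end{equation}
The right side is $N_n+O(1)$ because $\Phi^{-1}$ is Lipschitz near $\epsilon$. Case (ii) is the same with the signs reversed.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:sym}}
\label{ssec:sym}
Partition $\cY^n$ into the sets $\cB_t\eqdef\{\by:\delta(\by)=e^tq(\by)\}$. By singularity, an output $\by$ that $\bx$ can produce lies in $\cB_t$ exactly when $\imath(\bx;\by)=t$. Hence $W(\cB_t|\bx)=\Pr[S_n=t]$ for every $\bx$. Averaging over $\bx$ shows that $q(\cB_t)=\Pr[S_n=t]$ as well.

Take a code with $M^\ast$ messages and error probability at most $\epsilon$. The probability that the output falls in $\cB_t$ and is decoded correctly is at most the probability that it falls in $\cB_t$, namely $\Pr[S_n=t]$. By \eqref{eq:pc}, it is also at most $\delta(\cB_t)/M^\ast=e^t\Pr[S_n=t]/M^\ast$. Summing the smaller of the two bounds over $t$ and using \eqref{eq:T}, we get
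\begin{equation}
1-\epsilon\le\E\left[\min\{1,e^{S_n}/M^\ast\}\right]=\Pr[S_n+T>\ln M^\ast].
\label{eq:conv}
\end{equation}
Lemma~\ref{lem:invert}(i) completes the proof. \hfill$\blacksquare$

\begin{remark}
The proof is unchanged if the encoder has feedback, which is the setting of \cite[Theorem~3]{aw19}. Given the message and the past outputs, $\imath(X_k;Y_k)$ still has the law in Lemma~\ref{lem:sym}, so the output still falls in $\cB_t$ with probability $\Pr[S_n=t]$. The probability of $\by$ given any message is still at most $\delta(\by)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ssec:thm}
Draw $M^\ast+1$ codewords independently and uniformly from $\cX^n$, and decode by maximum likelihood. Every code of this size has error probability above $\epsilon$. Let $\bX$ be the transmitted codeword and $\bY$ the output, and take $S_n=\imath(\bX;\bY)$. The union bound, applied conditionally on $(\bX,\bY)$, gives
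\begin{equation}
\epsilon\le\E\left[\min\{1,M^\ast p\}\right],\qquad p\eqdef|\cX|^{-n}\,\big|\{\bx:\imath(\bx;\bY)\ge S_n\}\big|.
\label{eq:rcu}
\end{equation}
The conditional law of $\bX$ given $\bY$ is the product distribution $|\cX|^{-n}e^{\imath(\bx;\bY)}$. Given $(\bX,\bY)$, draw $\bX'$ from this distribution and put $S_n'\eqdef\imath(\bX';\bY)$. Then
\begin{equation}
p=\E\left[e^{-S_n'}\,\mathbf{1}\{S_n'\ge S_n\}\,\middle|\,\bX,\bY\right]\le e^{-S_n}\,\E\left[e^{-|S_n'-S_n|}\,\middle|\,\bX,\bY\right].
\label{eq:p}
\end{equation}

\emph{Item (ii).} By \eqref{eq:p}, $p\le e^{-S_n}$. Hence \eqref{eq:rcu} and \eqref{eq:T} give
\begin{equation}
\epsilon\le\E\left[\min\{1,M^\ast e^{-S_n}\}\right]=\Pr[S_n-T\le\ln M^\ast].
\label{eq:ach}
\end{equation}
Lemma~\ref{lem:invert}(ii) gives the lower bound on $\ln M^\ast$, and Proposition~\ref{prop:sym} is the upper bound.

\emph{Item (iii).} If $V=0$, then $W(y|x)\in\{0,e^Cq(y)\}$ by Lemma~\ref{lem:sym}. So $W$ is singular and $S_n=nC$. Neither \eqref{eq:conv} nor \eqref{eq:ach} used the assumption $V>0$, and together they give $\epsilon\,e^{nC}\le M^\ast\le e^{nC}/(1-\epsilon)$.

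\emph{Item (i), converse.} Take an optimal code and put $t_n\eqdef\ln(M^\ast/\sqrt n)$. The outputs with $\imath(f(\varphi(\by));\by)\le t_n$ contribute at most $\sum_{\by}e^{t_n}q(\by)/M^\ast=n^{-1/2}$ to \eqref{eq:pc}. If any other output is decoded correctly, the transmitted codeword has information density above $t_n$, so these outputs contribute at most $\Pr[S_n>t_n]$. Therefore
\begin{equation}
\Pr[S_n+T\le t_n]\le\Pr[S_n\le t_n]\le\epsilon+n^{-1/2},
\label{eq:wolf}
\end{equation}
and Lemma~\ref{lem:invert}(i) applies.

\emph{Item (i), achievability.} For $Z$ as in \eqref{eq:BE} and any real $t$,
\begin{equation}
\E\left[e^{-|Z-t|}\right]=\Pr[t-T<Z<t+T]\le\frac{1+2b}{\sigma}.
\label{eq:window}
\end{equation}
The equality is \eqref{eq:T}. For the inequality, condition on $T$, apply \eqref{eq:BE} at both endpoints, and use $\phi\le1/2$ and $\E[T]=1$.

Given $(\bX,\bY)$, $S_n'$ is a sum of independent terms with total variance $\sum_k v(Y_k)$, where $v(y)\eqdef\Var[\imath(X_1;Y_1)\,|\,Y_1=y]$. Since $W$ is nonsingular, some column has two different positive entries, so $\rho\eqdef\sum_yq(y)v(y)>0$. The $Y_k$ are independent with law $q$. By Chebyshev's inequality, $\sum_kv(Y_k)\ge n\rho/2$ except with probability $O(1/n)$. When this holds, \eqref{eq:p} and \eqref{eq:window} give $p\le c\,e^{-S_n}/\sqrt n$ with $c\eqdef(1+2b)\sqrt{2/\rho}$. Hence \eqref{eq:rcu} and \eqref{eq:T} give
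\begin{equation}
\epsilon\le\Pr\left[S_n-T\le\ln(cM^\ast/\sqrt n)\right]+O(1/n),
\end{equation}
and Lemma~\ref{lem:invert}(ii) completes the proof. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:asym}}
\label{ssec:asym}
Without symmetry, the variance of the information density depends on the codeword and may be small. We therefore need a consequence of \eqref{eq:BE} that is uniform in the variance.

\begin{lemma}
\label{lem:quantile}
Let $Z$ have mean $\mu$ and standard deviation $\sigma\ge0$, and let it be a finite sum of independent random variables, each with values in an interval of length $b>0$. For $\eta\in(0,1)$, put $z\eqdef\Phi^{-1}(\eta)$, $a\eqdef b/\phi(|z|+1)$ and $K\eqdef a\big(|z|+(1-\eta)^{-1/2}\big)$. Then $\Pr[Z\le\mu+z\sigma+K]\ge\eta$.
\end{lemma}
\begin{IEEEproof}
Suppose $\sigma\ge a$. Since $K\ge a$, \eqref{eq:BE} bounds the probability from below by $\Phi(z+a/\sigma)-b/\sigma$. This is at least $\eta$, because $\phi\ge b/a$ on $[z,z+1]$. If $\sigma<a$, then $z\sigma+K\ge a(1-\eta)^{-1/2}$, and Chebyshev's inequality gives the claim.
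\end{IEEEproof}

We use the following facts from \cite[Theorem~4.5.1 and its corollaries]{gallager68}. All capacity-achieving input distributions induce the same output distribution $q$, which is positive on $\cY$. Moreover, $d(x)\eqdef C-D(W(\cdot|x)\|q)$ lies in $[0,C]$ and vanishes on the support of each of these input distributions.

Put $s\eqdef\ln(\delta/q)$, for letters and for sequences. Under $W(\cdot|x)$, $s(Y)$ equals $\ln[W(Y|x)/q(Y)]$ and has mean $C-d(x)$. Averaging over any capacity-achieving $P$ gives $\E_q[s]=C$ and $\E_q[(s-C)^2]=V(P,W)$. Hence $V=\Var_q[s]$.

Suppose that a set $\cA\subset\cY^n$ satisfies $W(\cA|\bx)\ge\eta>\epsilon$ for every $\bx$. The outputs in $\cA$ contribute at most $\delta(\cA)/M$ to \eqref{eq:pc}, and the others contribute at most $1-\eta$. Thus
\begin{equation}
M^\ast\le\frac{\delta(\cA)}{\eta-\epsilon}.
\label{eq:volume}
\end{equation}

If $V=0$ and $\epsilon<1/2$, take $\eta=1/2$. The mean of $s(\bY)$ is at most $nC$ for every input, so by Lemma~\ref{lem:quantile} we may take $\cA=\{\by:s(\by)\le nC+K\}$ with a constant $K$. As $\delta(\cA)\le e^{nC+K}q(\cA)\le e^{nC+K}$, the claim follows.

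Now let $V>0$, and define
\begin{equation}
\eta\eqdef\epsilon+\frac1{\sqrt n},\qquad z\eqdef\Phi^{-1}(\eta),\qquad\theta\eqdef\frac{|z|}{\sqrt{nV}},\qquad g(y)\eqdef(s(y)-C)^2-V.
\end{equation}
Since $\E_q[g]=0$, both $q_\pm(y)\eqdef q(y)(1\pm\theta g(y))$ are positive probability distributions for large $n$. Put $s_\pm\eqdef\ln(\delta/q_\pm)$, so that
\begin{equation}
s_\pm(y)=s(y)\mp\theta g(y)+O(1/n).
\label{eq:spm}
\end{equation}

Fix an input $\bx$, and let $\bY$ be the output. Put $\Delta\eqdef\sum_kd(x_k)$ and $G\eqdef\sum_k\E[g(Y_k)]$, and choose the sign for which $\pm G=|G|$. Let $\mu$ and $\sigma$ be the mean and the standard deviation of $s_\pm(\bY)$. By \eqref{eq:spm},
\begin{equation}
\mu=nC-\Delta-\theta|G|+O(1).
\label{eq:mean}
\end{equation}
The variance of $s(\bY)$ is $nV+G-\sum_kd(x_k)^2$. Since $|\sqrt u-\sqrt w|\le|u-w|/\sqrt w$, its standard deviation is within $(|G|+C\Delta)/\sqrt{nV}$ of $\sqrt{nV}$. The difference $s_\pm(\bY)-s(\bY)$ is a sum of $n$ independent terms of size $O(n^{-1/2})$, so it has standard deviation $O(1)$. By the triangle inequality for standard deviations,
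\begin{equation}
z\sigma\le z\sqrt{nV}+\theta|G|+\theta C\Delta+O(1).
\label{eq:sd}
\end{equation}
Add \eqref{eq:mean} and \eqref{eq:sd}. The terms in $|G|$ cancel, and $\theta C\le1$ for large $n$. Hence, uniformly in $\bx$,
\begin{equation}
\mu+z\sigma\le nC+z\sqrt{nV}+O(1)=N_n+O(1).
\end{equation}
The constant $K$ in Lemma~\ref{lem:quantile} stays bounded, because $\eta\to\epsilon$ and $s_\pm(y)\to s(y)$. So there is $\gamma=N_n+O(1)$ such that
\begin{equation}
\cA\eqdef\{\by:s_+(\by)\le\gamma\}\cup\{\by:s_-(\by)\le\gamma\}
\end{equation}
satisfies $W(\cA|\bx)\ge\eta$ for every $\bx$. Finally, $\delta=e^{s_\pm}q_\pm$, and the single-letter variances $\Var_{q_\pm}[s_\pm]$ tend to $V>0$. Therefore \eqref{eq:window} gives
\begin{equation}
\delta(\cA)\le e^\gamma\sum_{\pm}\E_{q_\pm}\left[e^{-|s_\pm(\bY)-\gamma|}\right]=O\left(e^\gamma/\sqrt n\right),
\end{equation}
and \eqref{eq:volume} yields $M^\ast=O(e^\gamma)$. \hfill$\blacksquare$

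\section{Discussion}
\subsection{Relation to earlier proofs}
\label{ssec:earlier}
For the binary erasure channel, \eqref{eq:conv} is \cite[Theorem~38]{ppv10}. For a general singular and symmetric channel it has the same value as the bound in \cite[Lemma~2]{aw13}, because
\begin{equation}
\Pr[S_n+T\le r]=\Pr[S_n\le r]-\E\left[e^{S_n-r}\,\mathbf{1}\{S_n\le r\}\right].
\end{equation}
Altu\u{g} and Wagner estimate the two terms on the right separately. Working with the left side removes the anti-concentration lemma \cite[Lemma~3]{aw13} and the balancing of one term against the other. It also lets the same calculation, Lemma~\ref{lem:invert}, serve for the converse and for achievability.

Inequality \eqref{eq:rcu} is the random coding union bound \cite[Theorem~16]{ppv10}, and \eqref{eq:ach} is a slightly weakened dependence testing bound \cite[Theorem~17]{ppv10}. The identity \eqref{eq:T}, usually written with the uniform variable $e^{-T}$, is a known device in the analysis of random coding bounds (e.g., \cite{mg11}, \cite{smg14}).

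Item (i) of Theorem~\ref{thm:main} follows the established route. Inequality \eqref{eq:wolf} is Wolfowitz's converse \cite{wolfowitz57}, and the use of the conditional variance $\rho$ to gain a factor $\sqrt n$ is due to Polyanskiy \cite[Section~3.4.5]{polyanskiy-phd}. The estimate \eqref{eq:window} is a version of \cite[Lemma~47]{ppv10}. In the proof of the theorem it is used only once, to produce the term $\ln\sqrt n$ for nonsingular channels.

\subsection{On the asymmetric case}
The counting in Section~\ref{ssec:sym} relies on $\cB_t$ having the same probability under $q$ as under every codeword. This can fail without symmetry, which is why Section~\ref{ssec:asym} needs \eqref{eq:window}. That section does avoid the division of the input types into three classes, and the estimates of $I(P;W)$ and $V(P,W)$ near the capacity-achieving set, that are used in \cite[Section~III-B]{aw13}. A codeword can gain by changing the variance, but the change shows in the single output statistic $g$, and one of $q_+$ and $q_-$ cancels the gain.

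Perturbing the output distribution on the scale $n^{-1/2}$ is an idea found in the work of Moulin \cite{moulin17} and of Tomamichel and Tan \cite{tt13}, who use a net of such perturbations. No priority is claimed for Proposition~\ref{prop:asym}. The case $V=0$ is in \cite[Proposition~9]{tt13}. The case $V>0$ follows from \cite[Theorem~2.11(a)]{bk26}, whose proof we have not compared with the one given here.

\end{document}
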